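\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ext}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{prtyA}{Property 1}
\newtheorem*{prtyB}{Property 2}

\begin{document}

\title{Convergence and Optimal $L^p$ Error Estimates for Multilevel Interpolation by Sobolev Splines and Wendland Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multilevel interpolation is the standard way to combine convergence with sparse, well conditioned matrices in radial basis function (RBF) approximation. Its existing theory requires the points to be refined by a sufficiently large factor, and it loses part of the approximation order. We prove that the method converges for every Wendland function of class $C^2$ as soon as the mesh width is halved at each level, whatever the points and whatever the ratio of support radius to mesh width. When this ratio exceeds a constant and the points are quasi-uniform, we show that the Lebesgue constants are bounded on every Lipschitz domain. Moreover, smoothness $s$ in $L^p$ then gives the optimal $L^p$ error $O(h^s)$, for $1\le p\le\infty$ and an explicit range of $s$. For the Sobolev splines, and for the Wendland functions in even dimensions, the full native space order is obtained for arbitrary points and any refinement factor.
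\end{abstract}

\section{Introduction}

Radial basis functions (RBFs) recover a function from scattered values without a mesh. The Wendland functions are particularly attractive, because their compact support promises sparse matrices. There are two basic ways to use such a kernel as the fill distance $h$ of the data tends to zero, and each has a defect. In the stationary setting the support shrinks in proportion to $h$. The matrices stay sparse and well conditioned, but the interpolants do not in general converge. In the non-stationary setting the kernel is fixed. One then has convergence, but the matrices fill in and their condition numbers grow. In this second setting Ward \cite{ward}, building on DeVore and Ron \cite{dr}, proved the $L^p$ rate $h^{2k}$ for approximation by the Wendland function $\Phi_{d,k}$ in odd dimensions. His target functions have $2d+2k+2$ derivatives, and he drew attention to the gap between these two exponents.

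The multilevel method of Floater and Iske \cite{fi} is designed to avoid both defects. One takes point sets $X_1,X_2,\dots$ whose fill distances $h_j$ decrease by a factor $\mu$. Let $I_j$ be interpolation on $X_j$ by the scaled kernel $\Phi(\cdot/\delta_j)$, where $\delta_j=\nu h_j$ and $\nu$ is fixed. The approximants are
\begin{equation}\label{eq:alg}
 f_0=0,\qquad f_j=f_{j-1}+I_j(f-f_{j-1}).
\end{equation}
For quasi-uniform points and a Wendland function, each matrix has a bounded condition number and a bounded number of nonzero entries per row. The customary choice is $\mu=1/2$.

Variants of \eqref{eq:alg} were analyzed in \cite{nsw,hl}. Convergence of the method itself was proved by Le Gia, Sloan and Wendland on spheres \cite{lsw1}, and by Wendland on bounded domains \cite{w10}. For a kernel whose native space is $H^\tau$, their estimate is
\begin{equation}\label{eq:old}
 \norm{f-f_n}_{L^2}\le C\,(C_1\mu^\tau)^n\norm{f}_{H^\tau},
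\end{equation}
where $\nu$ is at least a multiple of $1/\mu$ and $C_1$ collects the constants of several inequalities. Thus convergence is guaranteed only for sufficiently small $\mu$, and even then the order falls short of $\tau$ by $\log C_1/\log(1/\mu)$. The extensions to rougher functions \cite{lsw2}, to other norms \cite{kw} and, recently, to manifold-valued data \cite{sw} rest on the same recursion.

Less is known about stability in the uniform norm. The Lagrange functions of the individual levels are used in \cite{gkw,lr,kempf}, and each level has a bounded Lebesgue constant. Multiplying these bounds, however, gives exponential growth in $n$, and we know of no bound for $f\mapsto f_n$ that is uniform in $n$. For a fixed kernel, the general bound is the square root of the number of points \cite{ds}. Uniform bounds have been obtained for certain Green's functions on closed manifolds \cite{hnw} and on grids \cite{bej}.

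We prove the following, on $\R^d$ and on bounded Lipschitz domains. A Wendland function is called \emph{exceptional} if it is $\Phi_{d,k}$ and the dimension $d$ is odd. The Sobolev splines, and all other Wendland functions $\Phi_{D,k}$ with $D\ge d$, are \emph{regular} in a sense defined below. We always take $k\ge1$.

\begin{enumerate}
\item[(i)] The method converges in $L^2$, at an algebraic rate, for every Wendland function when $\mu\le1/2$ and for every Sobolev spline when $\mu<1$. The point sets are arbitrary, and so is $\nu>0$ (Theorem \ref{th:conv}).

\item[(ii)] For a regular kernel, any $\mu<1$ and $\nu\ge\nu_0$, the $L^2$ error for $f\in H^\tau$ is $O(h_n^\tau)$. The point sets need be neither nested nor quasi-uniform (Theorem \ref{th:energy}).

\item[(iii)] For the kernels and values of $\mu$ in (i), quasi-uniform points and $\nu\ge\nu_0$, the Lebesgue constants of $f\mapsto f_n$ are bounded independently of $n$. For $1\le p\le\infty$ we have the optimal estimate
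\[
 \norm{f-f_n}_{L^p}\le Ch_n^s\norm{f}_{B^s_{p,\infty}},\qquad \frac dp<s<\sigma-d\Big(\frac12-\frac1p\Big)_+,
\]
with $\sigma$ as in Table \ref{tab} (Theorem \ref{th:lp} and Corollary \ref{co:leb}).

\item[(iv)] For the Gaussian on $\R^d$, the conclusions of (iii) hold with any prescribed $\sigma$ (Theorem \ref{th:gauss}).
\end{enumerate}

\begin{table}[ht]
\caption{Admissible orders $\sigma$. Here $\theta=\tau-d/2$ on $\R^d$, and $\theta=\min(1/2,\tau-d/2)$ on a bounded domain.}\label{tab}
\centering
\begin{tabular}{llll}
\hline\hline
Kernel & Levels & Order & Theorem\\ \hline
regular & any $\mu<1$ & $\sigma=\tau$ & \ref{th:energy}\\
exceptional & $\mu\le1/2$ & $\sigma<\tau+\frac12\log_2(1-4^{1-\tau})$ & \ref{th:exc}\\
regular & any $\mu<1$, nested & $\sigma<\tau+\theta$ & \ref{th:high}\\
either kind & $\mu\le\mu_0$ & $\sigma<\tau+\theta$ & \ref{th:high}\\
\hline\hline
\end{tabular}
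\end{table}

For the Wendland functions on $\R^d$ and $p\ge2$, the last two lines give the rate $h^s$ from exactly $s$ derivatives, for $d/p<s<2k+1+d/p$. We show that for $d\ge2$ this upper limit cannot be raised for general quasi-uniform points.

The results have some limitations. The threshold $\nu_0$ is not computed, although some threshold is necessary. For an exceptional kernel we reach the order $\tau$ only when $\mu$ is small; for $\Phi_{3,1}$ in $\R^3$ with $\mu=1/2$ we obtain $2.95$ in place of $3$. Since our approximants use several scales, we do not address the single-scale conjecture in \cite{ward}.

We take from \cite{lsw1,w10} the idea of measuring the $j$th error in the native norm of the $j$th level. The difference is that we do not lose a fixed constant in passing from one level to the next. Statement (i) comes from a dilation inequality for the Fourier transforms of the Wendland functions. Statement (ii) comes from an energy identity, in which the corrections absorb the cost of changing norms. Statement (iii) uses the fact that the response of the method to a single bump stays close to that bump. Section 2 reduces the $L^p$ theory to an $L^2$ condition, and Section 3 verifies that condition.

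\subsection{Notation and Definitions}

We write $\hat f(\omega)=\int f(x)e^{-ix\cdot\omega}dx$, $\mathcal Lf(z)=\int_0^\infty f(r)e^{-zr}dr$ and $\ip{\omega}=(1+|\omega|^2)^{1/2}$. The set $\Omega$ is either $\R^d$ or a bounded Lipschitz domain, and $\norm{\cdot}_p$ is the norm of $L^p(\Omega)$. Smoothness spaces on $\Omega$ are defined by restriction. The Besov space $B^s_{p,\infty}$ contains the Sobolev and Bessel potential spaces of order $s$ in $L^p$.

For $t\ge0$ and $0<\delta\le1$, the scaled Sobolev norm on $\R^d$ is
\[
 \norm{G}_{H^t_\delta}^2=(2\pi)^{-d}\int\ip{\delta\omega}^{2t}|\hat G(\omega)|^2d\omega .
\]
For $g$ defined on $\Omega$, let $\norm{g}_{t,\delta}$ be the least $H^t_\delta$ norm of an extension of $g$, and put $\norm{g}_{H^t(\Omega)}=\norm{g}_{t,1}$. Stein's extension operator $\Ext$ \cite{stein} is bounded on all the spaces $H^t(\Omega)$, $t\ge0$. Hence, uniformly in $\delta$,
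\begin{equation}\label{eq:equiv}
 \norm{g}_{t,\delta}\asymp\norm{\Ext g}_{H^t_\delta}\asymp\norm{g}_2+\delta^t\norm{g}_{H^t(\Omega)} .
\end{equation}

The levels are described by numbers $h_j$ and $\delta_j$ with
\[
 0<\mu_*\le h_{j+1}/h_j\le\mu<1,\qquad \delta_j=\nu h_j\le1,
\]
and by locally finite sets $X_j\subset\overline\Omega$ such that every point of $\Omega$ is within $h_j$ of $X_j$. Constants never depend on the level, the target function or the particular sets $X_j$. In the statements of theorems they may depend on all other parameters, including $\nu$ and $h_1$.

We shall often use the zeros lemma. If $t>d/2$ and $g\in H^t(\Omega)$ vanishes on $X_j$, then
\begin{equation}\label{eq:zeros}
 \norm{g}_{H^r(\Omega)}\le Ch_j^{t-r}\norm{g}_{H^t(\Omega)},\qquad 0\le r\le t .
\end{equation}
See \cite{nww1,alt} for $r=0$; on $\R^d$ one sums over cubes. The other values of $r$ follow by interpolation. No smallness of $h_j$ is needed, because the full norm appears on the right. For $\nu\ge1$, \eqref{eq:equiv} and \eqref{eq:zeros} give
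\begin{equation}\label{eq:zeros2}
 \norm{g}_{r,\delta_j}\le C\nu^{r-t}\norm{g}_{t,\delta_j},
\end{equation}
with $C$ independent of $\nu$.

Our kernels $\Phi$ are real, even and continuous, with $|\Phi(x)|\le Ce^{-c|x|}$ and $\hat\Phi>0$. The function $\Phi_\delta=\delta^{-d}\Phi(\cdot/\delta)$ is the reproducing kernel of the native space $\N_\delta$, whose norm is
\[
 \norm{G}_{\N_\delta}^2=(2\pi)^{-d}\int\frac{|\hat G(\omega)|^2}{\hat\Phi(\delta\omega)}\,d\omega .
\]
For $g$ defined on $\Omega$, let $\norm{g}_{(j)}$ be the least $\N_{\delta_j}$ norm of an extension. The extension that attains it is the \emph{minimal extension}. We have
\begin{equation}\label{eq:embed}
 \norm{g}_2\le C\norm{g}_{(j)},\qquad\norm{g}_\infty\le C\delta_j^{-d/2}\norm{g}_{(j)} .
\end{equation}

The operator $I_j$ is the orthogonal projection of $\N_{\delta_j}$ onto the closed span of the functions $\Phi_{\delta_j}(\cdot-\xi)$, $\xi\in X_j$. It depends only on values on $X_j$, so it also acts on functions on $\Omega$. There $E_j=\mathrm{Id}-I_j$ is the $\norm{\cdot}_{(j)}$-orthogonal projection onto the functions vanishing on $X_j$; see \cite[Chapters 10 and 13]{wbook}. We set
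\[
 E_{n,m}=E_n\cdots E_{m+1},\qquad e_n=f-f_n=E_{n,0}f,\qquad u_j=f_j-f_{j-1},
\]
with $E_{m,m}=\mathrm{Id}$.

\subsection{Radial Basis Functions}

We say that $\Phi$ has \emph{order} $\tau>d/2$ if
\[
 \hat\Phi(\omega)\asymp\ip{\omega}^{-2\tau}\qquad\text{and}\qquad|\nabla\hat\Phi(\omega)|\le C\ip{\omega}^{-2\tau}.
\]
In that case $\norm{g}_{(j)}\asymp\norm{g}_{\tau,\delta_j}$. Such a kernel is \emph{regular} if $|\omega|^{2\tau}\hat\Phi(\omega)=c+O(|\omega|^{-\epsilon})$ as $|\omega|\to\infty$, for some $c,\epsilon>0$. The Sobolev spline $G_{2\tau}$, defined by $\hat G_{2\tau}(\omega)=\ip{\omega}^{-2\tau}$, is regular for every real $\tau>d/2$.

Now let $\Phi=\Phi_{D,k}$ be a Wendland function \cite[Chapter 9]{wbook}, regarded as a radial function on $\R^d$, with $D\ge d$ and $k\ge1$. For example, $\Phi_{2,1}=\Phi_{3,1}$ is a multiple of $(1-|x|)_+^4(4|x|+1)$. Put
\[
 \tau=\frac{d+1}2+k,\qquad \ell=\lfloor D/2\rfloor+k+1,\qquad\hat\Phi(\omega)=F(|\omega|).
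\]
Then $\ell\ge\tau$, with equality exactly in the exceptional case, where $D=d$ is odd. The following facts are known.

\begin{proposition}[{\cite[Chapters 6, 9, 10]{wbook}, \cite[Theorem 1]{bffp}}]\label{pr:known}
The function $F$ is positive, and there are $c_1,c_2>0$ such that
\begin{gather}
 \mathcal L\big(r^{2\tau+\ell-1}F\big)(z)=c_1z^{-\ell}(z^2+1)^{-\tau},\label{eq:lap}\\
 r^{2\tau}F(r)=c_2\Big(1+2^{1-\tau}\frac{\Gamma(\ell)}{\Gamma(\tau)}r^{\tau-\ell}\cos\big(r-\tfrac\pi2(\tau+\ell)\big)+O(r^{-1})\Big),\quad r\to\infty.\label{eq:asym}
\end{gather}
\end{proposition}

To see \eqref{eq:lap} in all dimensions, recall that $F$ is a multiple of the $(d+2k)$-dimensional transform of $(1-|x|)_+^\ell$. So $r^{2\tau+\ell-1}F$ is a multiple of the convolution on $[0,\infty)$ of $r^\ell$ and $r^{\tau-1/2}J_{\tau-3/2}(r)$. Their Laplace transforms are multiples of $z^{-\ell-1}$ and $z(z^2+1)^{-\tau}$.

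Because $\Phi$ has compact support, $\nabla\hat\Phi$ is the convolution of $\hat\Phi$ with a Schwartz function. Thus $\Phi$ has order $\tau$, and it is regular unless it is exceptional.

The oscillating term in \eqref{eq:asym} can prevent $F$ from being monotone. Nevertheless, $F$ decreases under every dilation by a factor of at least two. The proof uses the Laplace transform approach to positivity, which goes back to Askey; see \cite[Chapter 6]{wbook}.

\begin{proposition}\label{pr:dil}
For every Wendland function as above, $F(\lambda r)<F(r)$ whenever $\lambda\ge2$ and $r>0$.
\end{proposition}

\begin{proof}
Call a function of $z$ \emph{admissible} if it is the Laplace transform of a function that is positive almost everywhere. This class is closed under products, positive combinations and convergent integrals with positive weights. Write $[p]=z^2+p^2$. For $p>0$, the following are admissible:
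\[
 \frac1{z[p]},\qquad\frac{[c]}{z[p][q]}\quad(p\le c\le q),\qquad\frac1{z[p][np]}\quad(n=2,3,\dots).
\]
The first is the transform of $2p^{-2}\sin^2(pr/2)$. The second is a convex combination of $1/(z[p])$ and $1/(z[q])$. The third is a positive multiple of the transform of $\sin^2(pr/2)-n^{-2}\sin^2(npr/2)$. This function is analytic and not identically zero, and it is nonnegative because $|\sin nx|\le n|\sin x|$.

We claim that
\[
 T(p_1,p_2,p_3)=\frac1{z^2[p_1][p_2][p_3]},\qquad 0<p_1\le p_2\le p_3,\quad p_3\ge2p_1,
\]
is a product of two of these functions. If $p_2\le2p_1$, take $c=2p_1$, so that $p_2\le c\le p_3$. Otherwise choose an integer $i\ge1$ such that $c=2^{-i}p_3$ satisfies $p_1\le c<2p_1<p_2$. In the two cases, respectively,
\[
 T=\frac1{z[p_1][c]}\cdot\frac{[c]}{z[p_2][p_3]},\qquad T=\frac1{z[c][p_3]}\cdot\frac{[c]}{z[p_1][p_2]} .
\]
Hence $T$ is the transform of a continuous function that is positive for every $r>0$. The same holds for the product of $T$ with any admissible function.

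By \eqref{eq:lap}, the transform of $r^{2\tau+\ell-1}(F(r)-F(\lambda r))$ is
\begin{equation}\label{eq:diff}
 c_1z^{-\ell}\big([1]^{-\tau}-[\lambda]^{-\tau}\big).
\end{equation}
Since $1/z$ is admissible, it suffices to treat $\ell=\lceil\tau\rceil$. Put $a=1/(z[1])$, $b=1/(z[\lambda])$ and $m=\lfloor\tau\rfloor\ge2$. We have
\[
 (a-b)a=(\lambda^2-1)T(1,1,\lambda),\qquad(a-b)b=(\lambda^2-1)T(1,\lambda,\lambda).
\]
Every term of $a^m-b^m=\sum_{i=0}^{m-1}(a-b)a^ib^{m-1-i}$ contains one of these two factors. This settles the case $\tau=m$.

If $\tau=m+1/2$, put $a_0=z^{-1}[1]^{-1/2}$ and $b_0=z^{-1}[\lambda]^{-1/2}$. Then \eqref{eq:diff} is $c_1$ times
\[
 (a^m-b^m)b_0+a^{m-1}\cdot a(a_0-b_0).
\]
The identity $[p]^{-1/2}=\frac2\pi\int_0^\infty([p]+v^2)^{-1}dv$ shows that $b_0$ is admissible, and also that
\[
 a(a_0-b_0)=\frac2\pi(\lambda^2-1)\int_0^\infty T\big(1,\sqrt{1+v^2},\sqrt{\lambda^2+v^2}\big)\,dv .
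\]
So the first summand is the transform of a continuous positive function, and the second is the transform of a nonnegative function.
\end{proof}

\section{General Error Estimates}

In this section we show that an $L^2$ estimate for the response of the method to one bump implies optimal estimates in every $L^p$. By a \emph{bump} we mean either $\Phi$ itself or a Schwartz function whose Fourier transform has compact support.

\begin{prtyA}
There is $\sigma>0$ such that, for every bump $\psi$, all $y\in\R^d$ and all $n\ge m\ge1$,
\[
 \norm{E_{n,m}\psi\big((\cdot-y)/\delta_m\big)}_{(n)}\le C_\psi\,\delta_m^{d/2}(h_n/h_m)^\sigma .
\]
\end{prtyA}

\begin{prtyB}
The sets $X_j$ are quasi-uniform: there is $\rho$ such that distinct points of $X_j$ are at least $2h_j/\rho$ apart, for every $j$.
\end{prtyB}

Under Property 2, the matrices $\big(\Phi((\xi-\xi')/\delta_j)\big)_{\xi,\xi'\in X_j}$ and their inverses are bounded on $\ell^2$, uniformly in $j$ \cite[Chapter 12]{wbook}. The inverse of such a matrix inherits exponential off-diagonal decay, possibly at a smaller rate \cite{jaf}. Therefore $I_j$ extends to all bounded functions, and $I_jg=\sum_{\xi}c_\xi\Phi((\cdot-\xi)/\delta_j)$ satisfies
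\begin{equation}\label{eq:local}
 \norm{c}_{\ell^p}\le C\norm{g}_{\ell^p(X_j)},\qquad|I_jg(x)|\le C\sum_{\xi\in X_j}e^{-c_0|x-\xi|/\delta_j}|g(\xi)|
\end{equation}
for $1\le p\le\infty$ and some $c_0>0$.

We assume both properties for the rest of this section, and we write
\[
 \sigma_p=\sigma-d\,(1/2-1/p)_+ .
\]

\begin{lemma}\label{le:loc}
Let $1\le p\le\infty$ and $\beta<\sigma_p$. Let $\psi$ be a bump, and let the points of $Y\subset\R^d$ be separated by a fixed multiple of $\delta_m$. Then for $n\ge m$,
\[
 \Big\|E_{n,m}\sum_{y\in Y}c_y\psi\big((\cdot-y)/\delta_m\big)\Big\|_p\le C(h_n/h_m)^\beta\,\delta_m^{d/p}\norm{c}_{\ell^p}.
\]
\end{lemma}

\begin{proof}
Put $t=h_n/h_m$ and $g_y=E_{n,m}\psi((\cdot-y)/\delta_m)$. By \eqref{eq:local}, the function to be estimated is $\sum c_yg_y$. Property 1 and \eqref{eq:embed} give
\begin{equation}\label{eq:sharp}
 \norm{g_y}_2\le C\delta_m^{d/2}t^\sigma,\qquad\norm{g_y}_\infty\le Ct^{\sigma-d/2}.
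\end{equation}

We next locate $g_y$. For $N\ge1$ let $w(x)=\big(1+c_0|x-y|/(2N\delta_m)\big)^N$. If $j\ge m$, then $w(x)\le w(\xi)e^{c_0|x-\xi|/(2\delta_j)}$. So \eqref{eq:local} yields $\norm{wE_jg}_\infty\le K\norm{wg}_\infty$, where $K\ge1$ does not depend on $N$. Since $t\le\mu^{n-m}$, we have $K^{n-m}\le t^{-a}$ with $a=\log K/\log(1/\mu)$. Thus
\begin{equation}\label{eq:crude}
 |g_y(x)|\le C_Nt^{-a}\big(1+|x-y|/\delta_m\big)^{-N}.
\end{equation}

Let $R=t^{-\epsilon}$, where $2d\epsilon=\sigma_p-\beta$. Split $g_y=g_y'+g_y''$, with $g_y'$ the part in the ball $B(y,R\delta_m)$. By \eqref{eq:sharp} and H\"older's inequality, $\|g_y'\|_p\le CR^d\delta_m^{d/p}t^{\sigma_p}$. No point lies in more than $CR^d$ of the balls, so
\[
 \Big\|\sum c_yg_y'\Big\|_p\le CR^{2d}t^{\sigma_p}\delta_m^{d/p}\norm{c}_{\ell^p}=Ct^\beta\delta_m^{d/p}\norm{c}_{\ell^p}.
\]
Finally choose $N>d+1$ with $\epsilon(N-d-1)\ge a+\beta$. Then \eqref{eq:crude} gives $|g_y''(x)|\le Ct^\beta(1+|x-y|/\delta_m)^{-d-1}$, and $\sum c_yg_y''$ satisfies the same bound.
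\end{proof}

\begin{theorem}\label{th:lp}
Suppose that Properties 1 and 2 hold. If $1\le p\le\infty$ and $d/p<s<\sigma_p$, then
\[
 \norm{f-f_n}_p\le Ch_n^s\norm{f}_{B^s_{p,\infty}(\Omega)} .
\]
\end{theorem}

\begin{proof}
Extend $f$ to $\R^d$ with comparable norm. Let $\varphi$ be a real Schwartz function such that $\hat\varphi$ is supported in the unit ball and equals $1$ near the origin. Put $S_0f=0$ and $S_mf=f*\delta_m^{-d}\varphi(\cdot/\delta_m)$ for $m\ge1$. Define
\[
 v_m=(S_mf-S_{m-1}f)-I_m(f-S_{m-1}f).
\]
Then $E_m(f-S_{m-1}f)=(f-S_mf)+v_m$, and induction on $n$ gives
\begin{equation}\label{eq:rep}
 f-f_n=(f-S_nf)+\sum_{m=1}^nE_{n,m}v_m .
\end{equation}
We measure the terms by
\[
 \varepsilon_m=\Big\|\sup_{|y|\le\delta_m}|(f-S_{m-1}f)(\cdot+y)|\Big\|_{L^p(\R^d)} .
\]

Both parts of $v_m$ have the form treated in Lemma \ref{le:loc}. For the second part take $\psi=\Phi$ and $Y=X_m$. Property 2 and \eqref{eq:local} give $\delta_m^{d/p}\norm{c}_{\ell^p}\le C\varepsilon_m$. The first part has spectrum in $B(0,1/\delta_m)$. By the sampling theorem we may take $Y=\delta_m\mathbb Z^d$, with the sample values as coefficients, and with $\hat\psi\in C_c^\infty((-\pi,\pi)^d)$ equal to $1$ near the unit ball. The Plancherel--P\'olya inequality \cite[Chapter 1]{tri} gives $\delta_m^{d/p}\norm{c}_{\ell^p}\le C(\varepsilon_m+\varepsilon_{m+1})$. Hence \eqref{eq:rep} implies
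\begin{equation}\label{eq:jackson}
 \norm{f-f_n}_p\le C\sum_{m=1}^{n+1}(h_n/h_m)^\beta\varepsilon_m\qquad(\beta<\sigma_p).
\end{equation}

It remains to bound $\varepsilon_m$. We have $f-S_{m-1}f=\sum_{i\ge m}(S_if-S_{i-1}f)$, and the $i$th term has $L^p$ norm at most $Ch_i^s\norm{f}_{B^s_{p,\infty}}$. Its spectrum lies in $B(0,1/\delta_i)$. So taking suprema over balls of radius $\delta_m$ increases its norm by a factor of at most $C(\delta_m/\delta_i)^{d/p}$, again by the Plancherel--P\'olya inequality. As $s>d/p$, we obtain $\varepsilon_m\le Ch_m^s\norm{f}_{B^s_{p,\infty}}$. Now use \eqref{eq:jackson} with $s<\beta<\sigma_p$.
\end{proof}

The exponent $s$ is optimal. Indeed, $f_n$ uses $O(h_n^{-d})$ values per unit volume, so it cannot distinguish zero from a suitable sum of about $h_n^{-d}$ smooth functions of width $ch_n$ and height $h_n^s$.

The same proof bounds the Lebesgue constants.

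\begin{corollary}\label{co:leb}
Suppose that Properties 1 and 2 hold, with $\sigma>d/2$. Then $\norm{f_n}_\infty\le C\norm{f}_\infty$ for all $n$ and all bounded continuous $f$ on $\overline\Omega$. If $f$ is also uniformly continuous, then $f_n\to f$ uniformly.
\end{corollary}

\begin{proof}
Extend $f$ to $\R^d$, preserving its bound and its continuity or uniform continuity. The derivation of \eqref{eq:jackson} applies with $p=\infty$ and $0<\beta<\sigma-d/2$. We have $\varepsilon_m\le C\norm{f}_\infty$, and $\varepsilon_m\to0$ in the uniformly continuous case.
\end{proof}

These conclusions require a lower bound on $\nu$. If $\Phi$ is supported in the unit ball, $X_j=2^{-j}\mathbb Z^d$ and $\delta_j=2^{-j}/4$, then every $f_n$ vanishes on the hyperplane $x_1=1/3$.

\section{Special Cases}

We now prove $L^2$ estimates for particular kernels, and with them Property 1. Except in Theorem \ref{th:conv} and Proposition \ref{pr:sharp}, we assume $\nu\ge1$, and the constants in each proof are independent of $\nu$ until $\nu$ has been chosen.

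On a bounded domain the errors have zeros only in $\overline\Omega$, while their native norms also involve their minimal extensions. We first show that these extensions are stable in weaker norms. For a kernel of order $\tau$, let
\[
 \theta=\tau-d/2\quad\text{if }\Omega=\R^d,\qquad\theta=\min(1/2,\tau-d/2)\quad\text{otherwise}.
\]
The proof adapts the method of translations along a cone, which Savar\'e used for elliptic equations on Lipschitz domains \cite{sav}.

\begin{lemma}\label{le:ext}
Let $\Phi$ have order $\tau$, and let $0<\alpha<\theta$. There is $\delta_*>0$ such that, for $\delta\le\delta_*$, the minimal extension $\tilde g\in\N_\delta$ of any $g\in H^\tau(\Omega)$ satisfies
\[
 \norm{\tilde g}_{H^{\tau-\alpha}_\delta}\le C\norm{g}_{\tau-\alpha,\delta}.
\]
\end{lemma}

\begin{proof}
For $\Omega=\R^d$ there is nothing to prove, and $\delta_*=1$. Otherwise let $P$ be the orthogonal projection of $\N_\delta$ onto the closed span of the functions $\Phi_\delta(\cdot-y)$, $y\in\overline\Omega$. Then $\tilde g=P\Ext g$. The spaces $H_\delta^{\tau-\alpha}$ and $H_\delta^{\tau+\alpha}$ are dual under the inner product of $\N_\delta$, and $P$ is self-adjoint. By \eqref{eq:equiv}, it is therefore enough to bound $P$ on $H_\delta^{\tau+\alpha}$.

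Let $G\in H^{\tau+\alpha}_\delta$. Then $PG=\Phi_\delta*\lambda$, where $\lambda$ lies in the closed span $\mathcal M$, in $H^{-\tau}(\R^d)$, of the point masses in $\overline\Omega$. The elements of $\mathcal M$ annihilate all $H^\tau$ functions that vanish on $\Omega$.

Since $\Omega$ is Lipschitz, there are finitely many real $\chi\in C_c^\infty$ with sum $1$ near $\overline\Omega$, and for each of them an open cone $\Gamma$, such that $x+a\in\overline\Omega$ whenever $x\in\overline\Omega\cap\operatorname{supp}\chi$, $a\in\Gamma$ and $|a|\le\delta_*$. Here $\delta_*$ is sufficiently small. For $0<\eta<1/2$ define
\[
 W(\omega)=\min(\ip{\delta\omega},1/\eta)^{2\alpha},\qquad M(\omega)=1+\int_{a\in\Gamma,\ \eta<|a|<1}\frac{1-e^{-i\delta a\cdot\omega}}{|a|^{d+2\alpha}}\,da .
\]
Because $0<2\alpha<1$, we have $|M|\le CW$. We also have $\operatorname{Re}M\ge cW$. For $|\delta\omega|\le2$ this is clear. For larger $\omega$, restrict the integral to $\varrho<|a|<2\varrho$, where $\varrho=\max(\eta,1/|\delta\omega|)$. The mean of $1-\cos(\delta a\cdot\omega)$ over this part of $\Gamma$ is bounded below. All constants are independent of $\delta$ and $\eta$.

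Introduce the norms
\[
 \norm{G}_+^2=\int\frac{W|\hat G|^2}{\hat\Phi(\delta\omega)}\,d\omega,\qquad\norm{\lambda}_-^2=\int W|\hat\lambda|^2\hat\Phi(\delta\omega)\,d\omega,
\]
and the commutator $K\lambda=\Phi_\delta*(\chi\lambda)-\chi(\Phi_\delta*\lambda)$. On $\Omega$ we have $\Phi_\delta*(\chi\lambda)=\chi G+K\lambda$. The Fourier multiplier $M(D)$ is a combination of translations by vectors $\delta a$, so $M(D)(\chi\lambda)\in\mathcal M$. Therefore
\begin{align*}
 c\norm{\chi\lambda}_-^2&\le\ip{M(D)(\chi\lambda),\Phi_\delta*(\chi\lambda)}\\
 &=\ip{M(D)(\chi\lambda),\chi G+K\lambda}\le C\norm{\chi\lambda}_-\norm{\chi G+K\lambda}_+ .
\end{align*}
Peetre's inequality and the bound on $\nabla\hat\Phi$ give $W(\omega)\le C\ip{\omega-\omega'}W(\omega')$ and
\[
 |\hat\Phi(\delta\omega)-\hat\Phi(\delta\omega')|\le C\delta\ip{\omega-\omega'}^{2\tau+1}\big(\hat\Phi(\delta\omega)\hat\Phi(\delta\omega')\big)^{1/2}.
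\]
Since $\hat\chi$ decays rapidly, Young's inequality shows that $\norm{K\lambda}_+\le C\delta\norm{\lambda}_-$, and similarly that $\norm{\chi G}_+\le C\norm{G}_+$. Summing over $\chi$, we get
\[
 \norm{\lambda}_-\le C\norm{G}_++C\delta\norm{\lambda}_- .
\]
The last term is finite because $W$ is bounded, and it can be absorbed if $\delta_*$ is small. As $\norm{PG}_+=\norm{\lambda}_-$, letting $\eta\to0$ completes the proof.
\end{proof}

Each proof below uses at most three values of $\alpha$, fixed in advance, and we assume there that $\delta_1\le\delta_*$. This affects only the final constants. Indeed, boundedly many levels have $\delta_j>\delta_*$. Their operators $E_j$ are uniformly bounded on $H^\tau(\Omega)$. Under Property 2 they are also uniformly bounded on $H^t(\Omega)$ for $\tau<t<2\tau-d/2$, by \eqref{eq:local} and because $\Phi\in H^t(\R^d)$.

\subsection{Sobolev Splines and Other Regular Kernels}

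For a regular kernel, the normalized norms
\[
 [g]_j=\delta_j^{-\tau}\norm{g}_{(j)}
\]
all have the same leading part. Note that $\norm{g}_{H^\tau(\Omega)}\le C[g]_j$. We write $[\cdot,\cdot]_j$ for the corresponding inner product.

\begin{lemma}\label{le:cmp}
Let $\Phi$ be regular of order $\tau$. There is $r\in(d/2,\tau)$ such that, for $|i-j|\le L$ and $g,g'\in H^\tau(\Omega)$,
\[
 \big|[g,g']_i-[g,g']_j\big|\le C_L\,\delta_j^{-2\tau}\norm{g}_{r,\delta_j}\norm{g'}_{r,\delta_j}.
\]
\end{lemma}

\begin{proof}
Take $r\in(\tau-\theta,\tau)$ so close to $\tau$ that $1/\hat\Phi(\omega)=|\omega|^{2\tau}/c+O(\ip{\omega}^{2r})$. The weights $w_j(\omega)=\delta_j^{-2\tau}/\hat\Phi(\delta_j\omega)$ then satisfy
\[
 |w_i(\omega)-w_j(\omega)|\le C_L\delta_j^{-2\tau}\ip{\delta_j\omega}^{2r}.
\]
Use the minimal extension of $g$ at level $j$ as a competitor at level $i$. By Lemma \ref{le:ext},
\[
 [g]_i^2\le[g]_j^2+C_L\delta_j^{-2\tau}\norm{g}_{r,\delta_j}^2 .
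\]
Exchanging $i$ and $j$ proves the case $g'=g$, and polarization gives the general case.
\end{proof}

By \eqref{eq:zeros2}, changing levels multiplies the squared norm of the error by at most $1+C\nu^{2r-2\tau}$. This is close to $1$, but its powers are still unbounded. The next proof shows that the sum of all the increments is controlled by the energy that the corrections remove.

\begin{theorem}\label{th:energy}
Let $\Phi$ be regular of order $\tau$, and let $\mu<1$. There is $\nu_0=\nu_0(\Phi,\Omega,\mu,\mu_*)$ such that, for $\nu\ge\nu_0$ and arbitrary sets $X_j$,
\[
 \norm{f-f_n}_{H^t(\Omega)}\le Ch_n^{\tau-t}\norm{f}_{H^\tau(\Omega)}\quad(0\le t\le\tau),\qquad\sum_{j\ge1}\norm{u_j}_{H^\tau(\Omega)}^2\le C\norm{f}_{H^\tau(\Omega)}^2 .
\]
Moreover, Property 1 holds with $\sigma=\tau$.
\end{theorem}

\begin{proof}
Take $r$ from Lemma \ref{le:cmp}. All Sobolev norms in this proof are over $\Omega$. Put
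\[
 a_j=h_j^{r-\tau}\norm{e_j}_{H^r},\qquad D_n=[e_n]_n^2+\sum_{j=1}^n[u_j]_j^2 .
\]
Orthogonality gives $[e_j]_j^2+[u_j]_j^2=[e_{j-1}]_j^2$. Since $e_j$ vanishes on $X_j$ and $r>d/2$, \eqref{eq:equiv} and \eqref{eq:zeros} give $\norm{e_j}_{r,\delta_j}\le C\delta_j^r\norm{e_j}_{H^r}$. Lemma \ref{le:cmp} then yields $[e_j]_{j+1}^2-[e_j]_j^2\le C\nu^{2r-2\tau}a_j^2$. Summing over $j$,
\begin{equation}\label{eq:energy}
 D_n\le[f]_1^2+C\nu^{2r-2\tau}\sum_{j=1}^na_j^2 .
\end{equation}
We shall prove that
\begin{equation}\label{eq:square}
 \sum_{j=1}^na_j^2\le CD_n .
\end{equation}

Suppose $e_j=g+g'$, with $g,g'\in H^\tau$. For every $\eta>0$,
\[
 \norm{e_j}_{H^r}\le C\big(\eta^{-r}\norm{e_j}_2+\eta^{\tau-r}\norm{g}_{H^\tau}+\norm{g'}_{H^r}\big).
\]
For $\eta\le1$ this follows by splitting $\Ext e_j$ at the frequency $1/\eta$, and for $\eta>1$ it is trivial. By \eqref{eq:zeros}, $\norm{e_j}_2\le Ch_j^r\norm{e_j}_{H^r}$. So the first term can be absorbed when $\eta$ is a large fixed multiple of $h_j$, and we obtain
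\[
 a_j\le C_2\norm{g}_{H^\tau}+C_2h_j^{r-\tau}\norm{g'}_{H^r}.
\]

Fix $L$ with $C_2\mu^{L(\tau-r)}\le1/2$. If $j+L\le n$, take $g=u_{j+1}+\dots+u_{j+L}$ and $g'=e_{j+L}$. This gives
\[
 a_j\le C\sum_{i=j+1}^{j+L}[u_i]_i+\tfrac12a_{j+L}.
\]
For the remaining indices, of which there are at most $L$, take $g'=0$ and $g=u_{j+1}+\dots+u_n+e_n$. This gives $a_j\le CD_n^{1/2}$. Taking $\ell^2$ norms over $1\le j\le n$, we find $\norm{a}_{\ell^2}\le CD_n^{1/2}+\frac12\norm{a}_{\ell^2}$, which is \eqref{eq:square}.

For large $\nu$, \eqref{eq:energy} and \eqref{eq:square} give $D_n\le2[f]_1^2$. This bounds $\norm{e_n}_{H^\tau}$ and the sum of the corrections, and \eqref{eq:zeros} gives the estimates for $t<\tau$. Starting the argument at level $m+1$ gives
\[
 \norm{E_{n,m}g}_{(n)}\le\sqrt2\,(h_n/h_{m+1})^\tau\norm{g}_{(m+1)}\qquad(n>m).
\]
For a bump $\psi$, the function $g=\psi((\cdot-y)/\delta_m)$ satisfies $\norm{g}_{(m)}+\norm{g}_{(m+1)}\le C_\psi\delta_m^{d/2}$. Property 1 follows.
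\end{proof}

In particular, for quasi-uniform points and $\nu\ge\nu_0$, Theorem \ref{th:lp} and Corollary \ref{co:leb} apply to every Sobolev spline and every $\mu<1$.

\subsection{Wendland Functions}

We first prove convergence with no condition on $\nu$. This is where Proposition \ref{pr:dil} is used.

\begin{theorem}\label{th:conv}
Let $\Phi$ be a Wendland function and $\mu\le1/2$, or let $\Phi$ be a Sobolev spline and $\mu<1$. For every $\nu>0$ there is $\sigma>0$ such that, for arbitrary sets $X_j$,
\[
 \norm{f-f_n}_2\le Ch_n^\sigma\norm{f}_{H^\tau(\Omega)} .
\]
\end{theorem}

\begin{proof}
For $\mu_*\le t\le\mu$, put $Q_t(\omega)=\hat\Phi(\omega)/\hat\Phi(t\omega)$. Then $Q_t\le1$, and for every $\epsilon>0$,
\begin{equation}\label{eq:Q}
 \sup\{Q_t(\omega):|\omega|\ge\epsilon,\ \mu_*\le t\le\mu\}<1 .
\end{equation}
For a Sobolev spline this is immediate. For a Wendland function it follows from Proposition \ref{pr:dil} and compactness, since by \eqref{eq:asym} the upper limit of $Q_t(\omega)$ as $|\omega|\to\infty$ is at most $3\cdot4^{-\tau}$, uniformly in $t$.

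Let $U$ be the minimal extension of $e_j$ at level $j$. Consider the measure
\[
 dm(\omega)=(2\pi)^{-d}\,\frac{|\hat U(\omega)|^2}{\hat\Phi(\delta_j\omega)}\,d\omega,
\]
whose total mass is $\norm{e_j}_{(j)}^2$. With $t=h_{j+1}/h_j$,
\begin{equation}\label{eq:step}
 \norm{e_{j+1}}_{(j+1)}^2\le\norm{e_j}_{(j+1)}^2\le\int Q_t(\delta_j\omega)\,dm(\omega).
\end{equation}
So the sequence $\norm{e_j}_{(j)}$ never increases. On the other hand, \eqref{eq:equiv} and \eqref{eq:zeros} give
\[
 \norm{e_j}_{(j)}^2\le C(h_j^{2\tau}+\delta_j^{2\tau})\norm{e_j}_{H^\tau(\Omega)}^2\le C_\nu\int\Big(\frac{\delta_j^2+|\delta_j\omega|^2}{1+|\delta_j\omega|^2}\Big)^\tau dm(\omega).
\]
The integrand is at most $1$. Choose $\epsilon$ with $C_\nu(2\epsilon^2)^\tau\le1/2$. Once $\delta_j\le\epsilon$, the set where $|\delta_j\omega|\ge\epsilon$ must carry at least the fraction $1/(2C_\nu)$ of the mass of $m$.

By \eqref{eq:Q} and \eqref{eq:step}, there is therefore $\gamma<1$ with $\norm{e_{j+1}}_{(j+1)}\le\gamma\norm{e_j}_{(j)}$ for all but boundedly many $j$. The theorem follows from \eqref{eq:embed}, with $\sigma=\log\gamma/\log\mu_*$.
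\end{proof}

For large $\nu$, the regular Wendland functions are covered by Theorem \ref{th:energy}. For an exceptional one, the norms of different levels differ in their leading parts, by an oscillation of relative size $2^{1-\tau}$. We show that the resulting loss is only quadratic in this number.

\begin{theorem}\label{th:exc}
Let $\Phi=\Phi_{d,k}$ with $d$ odd, and let
\[
 0<\sigma<\tau+\frac{\log(1-4^{1-\tau})}{2\log(1/\mu)} .
\]
There is $\nu_0$ such that, for $\nu\ge\nu_0$ and arbitrary sets $X_j$, Property 1 holds and $\norm{f-f_n}_2\le Ch_n^\sigma\norm{f}_{H^\tau(\Omega)}$.
\end{theorem}

\begin{proof}
Choose $b\in(2^{1-\tau},1)$ with $(1-b^2)^{-1/2}<\mu^{\sigma-\tau}$. Let $\zeta\in C_c^\infty$ be radial, with $0\le\zeta\le1$, and equal to $1$ on a large ball. Put
\[
 \hat\Psi=\zeta\hat\Phi+(1-\zeta)c_2|\omega|^{-2\tau}.
\]
By \eqref{eq:asym}, $(1-b)\hat\Psi\le\hat\Phi\le(1+b)\hat\Psi$. The function $\hat\Psi$ satisfies the conditions that define a regular kernel of order $\tau$, and these are all that Lemmas \ref{le:ext} and \ref{le:cmp} use. In this proof $[\cdot]_j$ denotes the normalized norm of $\Psi$, so that
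\[
 (1-b)\delta_j^{-2\tau}\norm{g}_{(j)}^2\le[g]_j^2\le(1+b)\delta_j^{-2\tau}\norm{g}_{(j)}^2 .
\]

Suppose that $g$ and $g'$ are orthogonal for $\norm{\cdot}_{(j)}$, with $[g]_j=[g']_j=1$. Then $\norm{g+g'}_{(j)}=\norm{g-g'}_{(j)}$. Hence $c=|[g,g']_j|$ satisfies $(1+c)(1-b)\le(1-c)(1+b)$, that is, $c\le b$. This is Wielandt's inequality. Applying it to multiples of $E_jg$ and $I_jg$, we obtain
\[
 [E_jg]_j\le(1-b^2)^{-1/2}[g]_j\qquad\text{for all }g\in H^\tau(\Omega).
\]
If $g$ vanishes on $X_j$, then Lemma \ref{le:cmp} and \eqref{eq:zeros2} give $[g]_{j+1}^2\le(1+C\nu^{2r-2\tau})[g]_j^2$. So, for such $g$ and large $\nu$,
\[
 [E_{j+1}g]_{j+1}\le\mu^{\sigma-\tau}[g]_j\le(h_{j+1}/h_j)^{\sigma-\tau}[g]_j .
\]
Iteration gives $\norm{E_{n,m}g}_{(n)}\le C(h_n/h_{m+1})^\sigma\norm{g}_{(m+1)}$ for all $g\in H^\tau(\Omega)$ and $n>m$. Both assertions follow.
\end{proof}

For $\mu\le1/2$ the loss of order is always less than $0.21$, and it is less than $0.05$ when $d\ge3$. Since $\tau-d/2=k+1/2$, we may take $\sigma>d/2$. Together with Theorem \ref{th:energy} and Corollary \ref{co:leb}, this proves the following.

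\begin{corollary}
Let $\Phi$ be any Wendland function with $k\ge1$, and let $\mu\le1/2$. There is $\nu_0$ such that, for $\nu\ge\nu_0$ and quasi-uniform sets $X_j$, the Lebesgue constants of the multilevel method are bounded. In particular, $f_n\to f$ uniformly for every bounded, uniformly continuous $f$.
\end{corollary}

\subsection{Improved Estimates}

A kernel of order $\tau$ belongs to $H^t(\R^d)$ for every $t<2\tau-d/2$. We now use this extra smoothness to go beyond the order of the native space.

\begin{theorem}\label{th:high}
Let $\Phi$ have order $\tau$, let Property 2 hold, and let $0<\sigma<\tau+\theta$. There is $\mu_0=\mu_0(\Phi,\Omega,\rho,\sigma)>0$ such that Property 1 holds for all sufficiently large $\nu$ in each of the following cases:
\begin{itemize}
\item[(a)] $\mu\le\mu_0$;
\item[(b)] $\mu<1$ is arbitrary, $\Phi$ is regular, and $X_1\subset X_2\subset\cdots$.
\end{itemize}
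\end{theorem}

\begin{proof}
\emph{Step 1.} We show that, for $\tau<t<\tau+\theta$,
\begin{equation}\label{eq:high}
 \norm{E_jg}_{t,\delta_j}\le C_0\norm{g}_{t,\delta_j},
\end{equation}
where $C_0$ is independent of $\nu$, $\mu$ and $\mu_*$. The argument dualizes a version of the estimate of Narcowich, Ward and Wendland for rough functions \cite{nww2}. Related bounds in high order norms appear in \cite{hr}.

Put $r=2\tau-t>d/2$ and omit the index $j$. Split $G\in\N_\delta$ as $G_1+G_2$, where $G_1$ contains the frequencies $|\omega|\le1/h$. Sobolev's inequality on disjoint balls gives
\[
 h^{d/2}\norm{G_2}_{\ell^2(X)}\le C\norm{G_2}_{H^r_h}\le C\nu^{-r}\norm{G}_{H^r_\delta}.
\]
Take $\zeta\in C_c^\infty(B(0,1/\rho))$ with $\zeta(0)=1$, and set
\[
 V=G_1+\sum_{\xi\in X}G_2(\xi)\,\zeta\big((\cdot-\xi)/h\big).
\]
Then $V=G$ on $X$, and
\[
 \norm{V}_{H^r_\delta}\le C\norm{G}_{H^r_\delta},\qquad\norm{V}_{H^\tau_\delta}\le C\nu^{\tau-r}\norm{G}_{H^r_\delta}.
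\]
Since $IG=V-EV$, it follows from \eqref{eq:zeros2} that $\norm{IG}_{r,\delta}\le C\norm{G}_{H^r_\delta}$. The function $IG$ is the minimal extension of its own restriction to $\Omega$. So Lemma \ref{le:ext} shows that $I$ is bounded in the norm of $H^r_\delta$. As $I$ is self-adjoint in $\N_\delta$, it is bounded on the dual space $H^t_\delta$. This gives \eqref{eq:high}.

\emph{Step 2.} Fix $t$ with $\max(\sigma,\tau)<t<\tau+\theta$. Suppose that, for some $L\ge1$ and all $j$ and $g$,
\begin{equation}\label{eq:block}
 \norm{E_{j+L,j}\,g}_{t,\delta_{j+L}}\le2C_0\norm{g}_{t,\delta_{j+L}} .
\end{equation}
Let $\nu\ge\mu_*^{-L}$, so that $h_j\le\delta_{j+L}$. If $g$ vanishes on $X_j$, then \eqref{eq:equiv} and \eqref{eq:zeros} give
\[
 \norm{E_{j+L,j}\,g}_{t,\delta_{j+L}}\le C\delta_{j+L}^t\norm{g}_{H^t(\Omega)}\le C_3(h_{j+L}/h_j)^t\norm{g}_{t,\delta_j},
\]
where $C_3$ is independent of $L$, $\nu$, $\mu$ and $\mu_*$. The factor on the right is at most $(h_{j+L}/h_j)^\sigma$, provided that
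\begin{equation}\label{eq:L}
 C_3\mu^{L(t-\sigma)}\le1 .
\end{equation}
Write $E_{n,m}$ as one step, followed by blocks of $L$ steps, followed by fewer than $L$ steps. Using \eqref{eq:high} for the single steps, we get
\[
 \norm{E_{n,m}g}_{(n)}\le C\norm{E_{n,m}g}_{t,\delta_n}\le C(h_n/h_m)^\sigma\norm{g}_{t,\delta_m}.
\]
Every bump lies in $H^t(\R^d)$, so Property 1 follows. In case (a) we take $L=1$. Then \eqref{eq:block} follows from \eqref{eq:high}, and \eqref{eq:L} defines $\mu_0$.

\emph{Step 3.} In case (b), fix $L$ satisfying \eqref{eq:L}. We must prove \eqref{eq:block} for large $\nu$. Put $m=j+L$, and now take $r$ from Lemma \ref{le:cmp}. For $j<i\le m$, let $P_i$ be the $[\cdot]_m$-orthogonal projection of $H^\tau(\Omega)$ onto the functions vanishing on $X_i$. Because the sets are nested,
\[
 P_m\cdots P_{j+1}=P_m=E_m .
\]
The function $z=E_ig-P_ig$ vanishes on $X_i$. Hence $[g-P_ig,z]_m=0$ and $[I_ig,z]_i=0$. By Lemma \ref{le:cmp} and \eqref{eq:zeros2},
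\[
 [z]_m^2=[I_ig,z]_i-[I_ig,z]_m\le C_L\nu^{r-\tau}[g]_m[z]_m .
\]
It follows that $E_{m,j}-E_m$ has norm at most $C_L\nu^{r-\tau}$ with respect to $\norm{\cdot}_{\tau,\delta_m}$. Fix $t'\in(t,\tau+\theta)$. By \eqref{eq:high}, the same operator has norm at most $C_L$ with respect to $\norm{\cdot}_{t',\delta_m}$. We interpolate between these bounds, using $\Ext$ to pass to $\R^d$. The norm with respect to $\norm{\cdot}_{t,\delta_m}$ therefore tends to zero as $\nu\to\infty$, uniformly in $j$. Together with \eqref{eq:high} for $E_m$, this proves \eqref{eq:block}.
\end{proof}

For a Wendland function on a bounded Lipschitz domain, Theorems \ref{th:high} and \ref{th:lp} give every $L^2$ order below $\tau+1/2$. This value is the exact $L^2$ order of surface spline interpolation on smooth domains \cite{joh}. On $\R^d$, with $2\le p\le\infty$, they give
\[
 \norm{f-f_n}_p\le Ch_n^s\norm{f}_{B^s_{p,\infty}(\R^d)},\qquad d/p<s<2k+1+d/p,
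\]
where the thresholds $\nu_0$ and $\mu_0$ depend on $s$. We next show that this upper limit cannot be raised for general quasi-uniform sets, whatever $\mu$ and $\nu$ are. The hypothesis below holds, for example, if $0\in X_1$ and each later $X_j$ consists of the cell centers of a cubic grid with a vertex at $0$.

\begin{proposition}\label{pr:sharp}
Let $\Omega=\R^d$, let $\Phi=\Phi_{D,k}$ with $D\ge2$, and let Property 2 hold. Suppose that some $\xi\in X_1$ has distance at least $ch_j$ from $X_j$ for all $j\ge2$. Then there is $f\in C_c^\infty(\R^d)$ such that $\norm{f-f_n}_p$ is not $o(h_n^{2k+1+d/p})$ for any $p\in[1,\infty]$.
\end{proposition}

\begin{proof}
Take $f$ equal to $1$ at $\xi$ and to $0$ on the rest of $X_1$. The coefficient of $u_1$ at $\xi$ is a diagonal entry of a positive definite matrix, so it is not zero.

Suppose that the error is $o(h_n^{2k+1+d/p})$. Then $\norm{u_j}_p=o(h_j^{2k+1+d/p})$. Apply \eqref{eq:local} to the kernel $\Phi*\Phi$ and the function $u_j*\Phi_{\delta_j}$. It shows that the coefficients of $u_j$ are bounded by
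\[
 C\norm{u_j*\Phi_{\delta_j}}_\infty\le Ch_j^{-d/p}\norm{u_j}_p=\epsilon_jh_j^{2k+1},\qquad\epsilon_j\to0 .
\]
In particular, $f=\sum u_j$ uniformly.

Let $\Delta_\eta$ be the centered difference of order $2k+2$ at $\xi$, with step $\eta$ in the first coordinate. By \cite[Chapter 9]{wbook}, the lowest odd power in the profile of $\Phi$ is $2k+1$, and the profile vanishes at $1$ to order $\ell+k\ge2k+2$. So, for some $a\ne0$, the function $\Phi-a|x|^{2k+1}$ has locally bounded derivatives of order $2k+2$. Also $\Delta_\eta|x-\xi|^{2k+1}$ is a positive multiple of $\eta^{2k+1}$, because the B-spline representing $\Delta_\eta$ is positive at its center. Hence $|\Delta_\eta u_1|\ge c\eta^{2k+1}$ for small $\eta$.

For $j\ge2$, the distance hypothesis gives
\[
 |\Delta_\eta u_j|\le C\epsilon_jh_j^{2k+1}\min(1,\eta/h_j)^{2k+2}.
\]
The sum of these bounds is $o(\eta^{2k+1})$ as $\eta\to0$. This contradicts $\Delta_\eta f=O(\eta^{2k+2})$.
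\end{proof}

The limit on the order thus comes from the finite smoothness of the kernel, and it disappears for the Gaussian. Multilevel Gaussian quasi-interpolation of periodic functions on grids was studied by Hubbert and Levesley \cite{hul}. For interpolation at scattered points we have the following.

\begin{theorem}\label{th:gauss}
Let $\Omega=\R^d$, $\Phi(x)=e^{-|x|^2/4}$ and $\mu<1$. For every $\sigma>0$, Property 1 holds for all sufficiently large $\nu$.
\end{theorem}

\begin{proof}
Here $\hat\Phi$ is a multiple of $e^{-|\omega|^2}$, so the norms $\norm{\cdot}_{(j)}$ decrease with $j$. Let $g$ vanish on $X_j$. By \eqref{eq:zeros2}, $\norm{g}_2\le C\nu^{-d}\norm{g}_{d,\delta_j}\le C\nu^{-d}\norm{g}_{(j)}$. Splitting the frequencies at $|\delta_j\omega|=R$, we find
\[
 \norm{E_{j+1}g}_{(j+1)}^2\le\norm{g}_{(j+1)}^2\le\big(Ce^{R^2}\nu^{-2d}+e^{-(1-\mu^2)R^2}\big)\norm{g}_{(j)}^2 .
\]
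Choose $R$, and then $\nu$, so that the factor is at most $\mu_*^{2\sigma}$. Since $\mu_*\le h_{j+1}/h_j$, iteration gives Property 1.
\end{proof}

Among the kernels considered here, only the exceptional Wendland functions have not been shown to reach the order $\tau$ at $\mu=1/2$. The loss can be avoided by using $\Phi_{d+1,k}$, which is regular and has the same support and the same native space as $\Phi_{d,k}$. We do not know whether the loss actually occurs.

\begin{question}
Let $d$ be odd, $\Phi=\Phi_{d,k}$ and $h_{j+1}=h_j/2$. For quasi-uniform sets and sufficiently large $\nu$, is $\norm{f-f_n}_2\le Ch_n^\tau\norm{f}_{H^\tau(\Omega)}$?
\end{question}

\end{document}
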